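\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\crit{\mathcal{C}r}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Multifractal spectra via covering times]
{Multifractal spectra of multimodal maps via covering times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Iommi and Todd for the Lyapunov
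spectrum and the spectrum of pointwise dimension of a multimodal map. The upper
and lower bounds in both formulas come from one elementary estimate for an
interval which is iterated until it covers the whole space. The proof uses
neither inducing schemes nor Pesin--Katok theory. It needs no absolutely
continuous invariant measure and no growth along critical orbits, and it also
gives the packing dimension.
\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis sorts the points of a dynamical system according to a
local quantity, such as the Lyapunov exponent, and asks for the dimension of
each class. For expanding conformal maps the answer is given by a Legendre
transform of the pressure (see \cite{Pe}). Two features of those maps make the
proof work. The length of a small interval determines the derivative of the
iterate which brings it to unit size, and pieces of orbit can be joined in any
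order. Critical points interfere with both, and the usual remedy is to replace
the map by expanding systems built from it. We show that for the maps studied by
Iommi and Todd \cite{IT2} enough of both features survives, with subexponential
errors, to prove their two main theorems directly.

Let $I=[0,1]$. As in \cite{IT2}, we write $\F$ for the class of multimodal maps
$f:I\to I$ with H\"older continuous derivative such that:
\begin{enumerate}[a)]
\item the set $\crit$ of zeros of $Df$ is finite, and near each $c\in\crit$ we
have $|f(x)-f(c)|=|g_c(x)|^{\ell_c}$ for some $\ell_c\in(1,\infty)$ and some
diffeomorphism $g_c$ vanishing at $c$;
\item $|Df|^{-1/2}$ is convex on each component of $I\setminus\crit$ (negative
Schwarzian);
\item $f$ is topologically transitive;
\item the sets $f^n(\crit)$ are pairwise disjoint.
\end{enumerate}
From d) we use only that no critical orbit contains a periodic point.

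Let $\M$ be the set of invariant Borel probability measures. For $\mu\in\M$ let
$h(\mu)$ be the entropy and let $\lambda(\mu)=\int\log|Df|\,d\mu$. The infimum
and supremum of $\lambda(\mu)$ are denoted by $\lambda_m$ and $\lambda_M$. The
pressure of a potential $\psi$ is
$P(\psi)=\sup_{\mu\in\M}(h(\mu)+\int\psi\,d\mu)$. The first theorem concerns the
sets
\[
J(\lambda)=\Big\{x\in I:\lim_{n\to\infty}\frac1n\log|Df^n(x)|=\lambda\Big\},
\qquad\lambda\in\R .
\]
We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension, and give the
empty set dimension $-\infty$.

\begin{maintheorem}\label{thm:A}
Let $f\in\F$. Then $J(\lambda)$ is empty for
$\lambda\notin[\lambda_m,\lambda_M]$, we have $\lambda_m\ge0$, and for every
$\lambda>0$,
\[
\dim_HJ(\lambda)=\dim_PJ(\lambda)
=\frac1\lambda\inf_{t\in\R}\big(P(-t\log|Df|)+t\lambda\big).
\]
\end{maintheorem}

At $\lambda=0$ the right hand side is undefined. The formula for $\dim_H$ is the
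first main theorem of \cite{IT2}. There $f$ is also assumed to have an
absolutely continuous invariant probability with density in some $L^p$, $p>1$,
and an interval of exponents arising from a phase transition may be excluded.
That proof rests on the equilibrium states of \cite{IT1}, the inducing schemes
of \cite{T} and the theory of countable Markov shifts.

The uniformly hyperbolic case goes back to Weiss \cite{We}. The closest later
work is by Gelfert, Przytycki and Rams \cite{GPR}, who obtained the formula for
$\dim_H$ at all positive exponents of the spectrum, and the emptiness statement,
for non-exceptional $C^2$ generalised multimodal maps with bounded distortion
and a weak isolation property. They do not assume negative Schwarzian, and they
also treat irregular points. Their lower bound uses approximation by hyperbolic
sets and the equality of several pressures from \cite{PR}, and their upper bound
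uses conformal measures. Recently Arima \cite{A} described Birkhoff spectra of
continuous functions by means of Katok horseshoes over a common base and covers
modelled on \cite{CRT}. Thus our contribution to Theorem~\ref{thm:A} is mainly
its proof.

For the second theorem let $\phi$ be a H\"older potential with $\phi<P(\phi)=0$.
It has a unique equilibrium state $\mu_\phi$ (see Section~\ref{sec:dim}). The
level sets of the pointwise dimension, and the temperature function, are
\begin{gather*}
K(\alpha)=\Big\{x\in I:\lim_{r\to0}\frac{\log\mu_\phi(B(x,r))}{\log r}
=\alpha\Big\},\\
T_\phi(q)=\inf\{t\in\R:P(-t\log|Df|+q\phi)=0\},\qquad\inf\emptyset=+\infty .
\end{gather*}

\begin{maintheorem}\label{thm:B}
Let $f\in\F$, let $\phi$ be H\"older with $\phi<P(\phi)=0$, and let $\alpha>0$.
Then
\[
\dim_HK(\alpha)=\dim_PK(\alpha)=\inf_{q\in\R}\big(T_\phi(q)+q\alpha\big),
\]
unless the infimum is $-\infty$, in which case $K(\alpha)$ is finite.
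\end{maintheorem}

For Gibbs measures of expanding maps this formula is due to Olsen \cite{O} and
to Pesin and Weiss \cite{PW}, and the multimodal case was taken up by Todd
\cite{T}. The second main theorem of \cite{IT2} gives it for $\dim_H$, on an
interval of values of $\alpha$ (see Remark~\ref{rem:range}), when $f$ is $C^3$,
$|Df^n(f(c))|\to\infty$ for all $c\in\crit$, and $\mu_\phi$ is not absolutely
continuous. Its proof appeals to \cite{RS} to discard the points of zero
exponent. Here those points need no separate treatment.

Our tool is Proposition~\ref{prop:connect}. Suppose that an interval $B$ needs
about $n$ iterates to cover $I$, and that $B'$ is any interval away from a fixed
finite set. Then a part of $B$ is mapped diffeomorphically onto $B'$ in
$n+O(\log n)$ steps, with derivative $e^{o(n)}/|B|$. Joining intervals around
typical points of ergodic measures gives a large subset of a level set, and so
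the lower bound. Joining the balls in a packing of a level set gives an
invariant measure, and so the upper bound.

The proposition is a form of Blokh's specification property (see
\cite[Chapter~3]{Ru}) with control of the derivative. Its nearest relative is
the Uniform Scale Lemma of Chung, Rivera-Letelier and Takahasi \cite{CRT}. We
owe to that paper the plan of combining a subexponential distortion bound with
$O(\log n)$ additional iterates spent avoiding critical values. The avoidance
method goes back to \cite{PRS}. Here negative Schwarzian and a pigeonhole
argument make the proof a few lines long, and the target $B'$ can be prescribed.
This freedom is what lets one statement replace both the horseshoe theorem and
the conformal measures. Apart from it, Theorem~\ref{thm:A} needs only the
elementary lemmas proved below and textbook results. For Theorem~\ref{thm:B} we
also quote the construction of $\mu_\phi$.

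\emph{The structure of the paper.} Section~\ref{sec:prelim} recalls the facts we
need on dimension and entropy. Section~\ref{sec:cover} contains the estimates on
covering times and a lemma on the pressure. In Section~\ref{sec:Lyap} we prove
the two bounds and deduce Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is deduced in
Section~\ref{sec:dim}.

\section{Preliminaries: dimension theory}\label{sec:prelim}

Intervals are nondegenerate subintervals of $I$, closed unless we say otherwise.
The length of $B$ is $|B|$, and $B(x,r)=[x-r,x+r]\cap I$. We write
$S_n\phi=\sum_{k<n}\phi\circ f^k$.

For a nonempty set $X\subset I$ let $N(X,r)$ be the largest number of disjoint
balls of radius $r$ with centres in $X$. The upper box dimension and the packing
dimension are
\[
\overline{\dim}_BX=\limsup_{r\to0}\frac{\log N(X,r)}{-\log r},\qquad
\dim_PX=\inf\Big\{\sup_j\overline{\dim}_BX_j:
X\subset\bigcup_{j\ge1}X_j\Big\}.
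\]
We have $\dim_HX\le\dim_PX$. The mass distribution principle says that
$\dim_HX\ge s$ if $X$ carries a probability $\nu$ with
$\nu(B(x,r))\le r^{s-o(1)}$ as $r\to0$, uniformly in $x$. See \cite{F} for these
facts.

We use Birkhoff's theorem, the ergodic decomposition and the variational
principle for entropy as in \cite{Wa}. We also use the Brin--Katok formula
\cite{BK}: if $\mu\in\M$ is ergodic, then for $\mu$-almost every $x$,
\begin{equation}\label{eq:BK}
\lim_{r\to0}\liminf_{n\to\infty}-\frac1n
\log\mu\{y:|f^k(y)-f^k(x)|<r\text{ for }0\le k<n\}=h(\mu).
\end{equation}

\section{Preliminaries: covering times and thermodynamic formalism}
\label{sec:cover}

Fix $f\in\F$, let $\kappa=\#\crit$, and fix a continuous function
$\phi:I\to(-\infty,0)$. For Theorem~\ref{thm:A} the reader may take
$\phi\equiv-1$ throughout.

\subsection{Covering times}

The map $f$ is \emph{exact}: every interval is mapped onto $I$ by some iterate.
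Indeed, a transitive piecewise monotone map which is not exact has a fixed point
$z\in(0,1)$ such that $f^2$ preserves $[0,z]$ and is exact there
\cite[Theorem~2.19 and Proposition~2.34]{Ru}. Then $f^{2n}(y)=z$ for some $n$
and some $y\in(0,z)$. This is a local maximum, so $Df^{2n}(y)=0$ and $z$ lies on
a critical orbit, contrary to d).

The \emph{covering time} $\tau(B)$ of an interval $B$ is the least $n$ with
$f^n(B)=I$. It tends to infinity as $|B|\to0$. By compactness, for each $r>0$
there is an integer $M(r)$ such that $\tau(B)\le M(r)$ whenever $|B|\ge r$. Put
$M=M(1/3)$.

\begin{defi}
For $n\ge M$, an \emph{$n$-block} is an interval $B$ with $n-M<\tau(B)\le n$.
\end{defi}

Every short interval $B$ is a $\tau(B)$-block. Also, for all $x\in I$ and
$n\ge M$, the smallest ball $B_n(x)$ centred at $x$ with
$|f^{n-M}(B_n(x))|=1/3$ is an $n$-block. By the definition of $M(r)$, every
$n$-block $B$ satisfies
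\begin{equation}\label{eq:small}
|f^k(B)|<r\quad\text{for }0\le k\le n-M-M(r).
\end{equation}

The next lemma depends on the rarity of close visits to $\crit$, as do the
similar estimates in \cite{Pr1}, \cite[Section~2]{LR} and
\cite[Section~3]{CRT}. Part c) is needed only for Theorem~\ref{thm:B}.

\begin{lema}\label{lem:block}
As $n\to\infty$, uniformly over all $n$-blocks $B$:
\begin{enumerate}[a)]
\item $|B|\max_B|Df^n|\le e^{o(n)}$;
\item $\max_BS_n\phi-\min_BS_n\phi=o(n)$;
\item $f^n|_B$ is at most $e^{o(n)}$-to-one.
\end{enumerate}
\end{lema}

\begin{proof}
Part b) follows from \eqref{eq:small} and the uniform continuity of $\phi$.

For an interval $Y$ put $Q(Y)=|Y|\max_Y|Df|/|f(Y)|$. We claim that $Q$ is
bounded. Take a subinterval of $Y$ of length $|Y|/(\kappa+1)$ with no critical
point in its interior, and let $Y'$ be its middle third. For $x\in Y$, $y\in Y'$
and $c\in\crit$ we have $|x-c|\le|y-c|+|Y|\le(3\kappa+4)|y-c|$. By condition a)
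in the definition of $\F$, $|Df(x)|$ is comparable on $I$ to
$\prod_c|x-c|^{\ell_c-1}$. Hence
$\max_Y|Df|\le C\min_{Y'}|Df|\le C|f(Y)|/|Y'|$ with $C$ independent of $Y$,
which proves the claim.

Let $\eps>0$. No critical point is periodic, so each has an open neighbourhood
to which no orbit returns in fewer than $\kappa/\eps$ steps. Let $U$ be the
union of these neighbourhoods. Choose $r$ so small that every interval
$Y\not\subset U$ with $|Y|<r$ misses $\crit$ and has $Q(Y)\le e^\eps$. Call
$k<n$ \emph{bad} if $f^k(B)\subset U$ or $|f^k(B)|\ge r$. By \eqref{eq:small}
the number $b$ of bad times is at most $\eps n+\kappa+M+M(r)$. The chain rule
and $|f^n(B)|=1$ give
\[
|B|\max_B|Df^n|\le\prod_{k<n}Q(f^k(B))\le e^{\eps n}(\sup Q)^b,
\]
and $f^n|_B$ is at most $(\kappa+1)^b$-to-one. Since $\eps$ is arbitrary, a) and
c) follow.
\end{proof}

Part a) of the following lemma is due to Przytycki \cite{Pr2}; see also
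\cite[Appendix~A]{R}. We include it because the same standard induction proves
both parts.

\begin{lema}\label{lem:exp}
\begin{enumerate}[a)]
\item $\lambda(\mu)\ge0$ for every $\mu\in\M$.
\item If $x\in J(\lambda)$, then $\log|B|=-n\lambda+o(n)$ uniformly over the
$n$-blocks $B$ containing $x$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $H$ and $\beta$ be a H\"older constant and exponent of $Df$. Given an
interval $B\ni x$ and numbers $u_k>0$, put $x_k=f^k(x)$ and
$l_k=|B|u_0\cdots u_{k-1}$. By induction and the mean value theorem,
\begin{equation}\label{eq:ind}
|Df(x_k)|+Hl_k^\beta\le u_k\ \text{ for all }k<n
\quad\Longrightarrow\quad|f^n(B)|\le l_n .
\end{equation}

\emph{Part a).} We may assume that $\mu$ is ergodic. If
$\lambda(\mu)\in[-\infty,0)$, choose $\eta>0$ with
$\int\log(|Df|+\eta)\,d\mu<0$. Take $u_k=|Df(x_k)|+\eta$ for a typical point
$x$, so that $u_0\cdots u_k\to0$. For a short enough $B\ni x$, \eqref{eq:ind}
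applies for all $n$ and gives $|f^n(B)|\to0$. This contradicts exactness.

\emph{Part b).} The inequality $\le$ follows from Lemma~\ref{lem:block} a). For
the other, let $\eps>0$ and take $u_k=e^\eps|Df(x_k)|$. Since
$|Df(x_k)|=|Df^{k+1}(x)|/|Df^k(x)|=e^{o(k)}$, there is $\theta\in(0,1)$,
depending only on $x$ and $\eps$, such that the $k$th hypothesis in
\eqref{eq:ind} holds whenever $l_k\le\theta e^{-\eps k}$. An $n$-block $B\ni x$
has $|f^n(B)|=1$, so $l_k>\theta e^{-\eps k}$ for some $k\le n$. That is,
\[
|B|\max_{k\le n}e^{2\eps k}|Df^k(x)|>\theta .
\]
By \eqref{eq:small}, $|B|\to0$ as $n\to\infty$, so the maximum is unbounded.
Therefore $\lambda+2\eps\ge0$, and the maximum is $e^{n(\lambda+2\eps)+o(n)}$.
Now let $\eps\to0$.
\end{proof}

\subsection{Joining blocks}

Let $V_n=\bigcup_{k=1}^nf^k(\crit)$. This set contains the critical values of
$f^n$, has at most $\kappa n$ elements, and contains no periodic point. For
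$n\ge M$ it contains $0$ and $1$, since $f^M$ takes these extreme values on
$[1/3,2/3]$. The next lemma is the usual expansion property of maps with
negative Schwarzian (see \cite[Chapter~IV]{MS}). We give the proof since $f$
need not be $C^3$.

\begin{lema}\label{lem:pull}
Let $n\ge M$, and let $B,B'$ be intervals with $f^n(B)=I$ and
$B'\cap V_n=\emptyset$. Then $f^n$ maps a subinterval of $B$ diffeomorphically
onto $B'$, with $|Df^n|\ge\dist(B',V_n)/|B|$ on that subinterval.
\end{lema}

\begin{proof}
For an open interval $Y=(y_0,y_1)$ and $z\in Y$ put
$w_Y(z)=(z-y_0)^{-1}+(y_1-z)^{-1}$. Suppose that $Y$ misses $\crit$. By
convexity there is $\sigma\in\R$ with
$|Df(y)|^{-1/2}\ge|Df(z)|^{-1/2}(1+\sigma(y-z))$ on $Y$. It follows that
\[
\frac{|Df(z)|}{|f(y_1)-f(z)|}\ge\frac1{y_1-z}+\sigma,\qquad
\frac{|Df(z)|}{|f(z)-f(y_0)|}\ge\frac1{z-y_0}-\sigma .
\]
Indeed, each inequality is trivial unless its right hand side is positive, and
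then it is obtained by integrating $|Df(y)|\le|Df(z)|(1+\sigma(y-z))^{-2}$ on
the corresponding side of $z$. Adding them gives
$|Df(z)|\,w_{f(Y)}(f(z))\ge w_Y(z)$.

Let $Y'$ be the component of $I\setminus V_n$ containing $B'$. Since $f^n(B)=I$,
there is an open interval $Y\subset B$ with $f^n(Y)=Y'$. It contains no critical
point of $f^n$, so $f^n:Y\to Y'$ is a diffeomorphism. If $z\in Y$ and
$f^n(z)\in B'$, then $n$ applications of the last inequality give
\[
|Df^n(z)|\ge\frac{w_Y(z)}{w_{Y'}(f^n(z))}\ge\frac{2/|B|}{2/\dist(B',V_n)}.
\qedhere
\]
\end{proof}

The sets $V_n$ may become dense. A short detour replaces them by a fixed finite
set.

\begin{prop}\label{prop:connect}
There are a finite set $Z$ containing no periodic point, and integers
$m(n)=n+O(\log n)$, with the following property. For every $n$-block $B$ and
every interval $B'$ disjoint from $Z$, the map $f^{m(n)}$ sends an interval
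$W(B,B')\subset B$ diffeomorphically onto $B'$, and on this interval
\begin{equation}\label{eq:connect}
\dist(B',Z)\,e^{-o(n)}\le|B|\,|Df^{m(n)}|\le e^{o(n)} .
\end{equation}
The error terms do not depend on $B$ or $B'$.
\end{prop}

\begin{proof}
Both $[0,1/3]$ and $[2/3,1]$ are mapped onto $I$ by $f^M$. By induction there
are $2^j$ disjoint intervals each mapped onto $I$ by $f^{jM}$. Fix $j$ with
$2^j\ge\kappa jM+2$, and put $g=f^{jM}$ and $Z=V_{jM}$. Two of those intervals,
say $U_0$ and $U_1$, miss $Z$. Let $\gamma\in(0,1)$ be smaller than $1/\max|Dg|$
and than the three distances between $U_0$, $U_1$ and $Z$.

Let $k$ be least with $2^k>\kappa n$, and put $m(n)=n+kjM$. Use
Lemma~\ref{lem:pull} to pull $B'$ back $k$ times under $g$, each time into
either $U_0$ or $U_1$. This gives $2^k$ intervals, each mapped diffeomorphically
onto $B'$ by $g^k$ with $|Dg^k|\ge\gamma^k\dist(B',Z)$. Any two of them are sent
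by some $g^i$, $0\le i<k$, one into $U_0$ and the other into $U_1$, so they are
at least $\gamma^k$ apart. Since $2^k>\#V_n$, one of them, $Y$, has
$\dist(Y,V_n)\ge\gamma^k/2$.

Apply Lemma~\ref{lem:pull} to $B$ and $Y$, and let $W(B,B')$ be the resulting
subinterval of $B$. On it,
\[
\tfrac12\gamma^{2k}\dist(B',Z)\le|B|\,|Df^{m(n)}|
\le\gamma^{-k}|B|\max_B|Df^n| .
\]
As $k=O(\log n)$, Lemma~\ref{lem:block} a) finishes the proof.
\end{proof}

\subsection{Thermodynamic formalism}

For $\mu\in\M$ put $v(\mu)=(h(\mu),\lambda(\mu),-\int\phi\,d\mu)$, and let
$\cC\subset\R^3$ be the closure of $v(\M)$. This set is convex because $v$ is
affine. It is compact by Lemma~\ref{lem:exp} a) and because $f$ has finite
topological entropy. By the ergodic decomposition it is the closed convex hull
of the vectors of ergodic measures. Put
\begin{gather*}
P(t,q)=P(-t\log|Df|+q\phi)=\max_{(h,\chi,a)\in\cC}(h-t\chi-qa),\\
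F(\alpha)=\inf\{t+q\alpha:(t,q)\in\R^2,\ P(t,q)\le0\}.
\end{gather*}
All we need to know about the pressure is the following case of convex duality.

\begin{lema}\label{lem:dual}
For $\alpha>0$ we have
$F(\alpha)=\max\{h/\chi:(h,\chi,a)\in\cC,\ a=\alpha\chi\}$, where
$\max\emptyset=-\infty$.
\end{lema}

\begin{proof}
On $\cC$ we have $a\ge\min|\phi|>0$, so $a=\alpha\chi$ implies $\chi>0$. The
inequality $\ge$ is then immediate. Let $s$ be a real number larger than the
maximum. The compact convex set
$\{(h-s\chi,a-\alpha\chi):(h,\chi,a)\in\cC\}$ misses the ray
$[0,\infty)\times\{0\}$. So some linear form $(y_1,y_2)\mapsto uy_1-qy_2$ with
$u\ge0$ is negative on it. By compactness we may increase $u$ slightly, and then
rescale so that $u=1$. This says that $P(s-q\alpha,q)<0$, whence
$F(\alpha)\le s$.
\end{proof}

\section{The Lyapunov spectrum}\label{sec:Lyap}

We keep the potential $\phi$, so that the result will also serve in the next
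section. For $\alpha>0$ define
\begin{align*}
G(\alpha)&=\bigcup_{\chi>0}\Big\{x\in J(\chi):
\lim_{n\to\infty}\frac1nS_n\phi(x)=-\alpha\chi\Big\},\\
E(\alpha)&=\Big\{x\in I:
\lim_{r\to0}\frac{S_{\tau(B(x,r))}\phi(x)}{\log r}=\alpha\Big\}.
\end{align*}
Lemma~\ref{lem:exp} b), applied to $B=B(x,r)$ and $n=\tau(B)$, shows that
$G(\alpha)\subset E(\alpha)$.

\begin{teo}\label{thm:gen}
Let $\alpha>0$. If $F(\alpha)>-\infty$, then both $G(\alpha)$ and $E(\alpha)$
have Hausdorff and packing dimension $F(\alpha)$. If $F(\alpha)=-\infty$, then
$E(\alpha)\subset Z$.
\end{teo}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:exp} a), $\lambda_m\ge0$. Take $\phi\equiv-1$ and $\lambda>0$.
Then $G(1/\lambda)=J(\lambda)$ and $P(t,q)=P(-t\log|Df|)-q$, so
\[
F(1/\lambda)=\inf_{t\in\R}\big(t+P(-t\log|Df|)/\lambda\big).
\]
By Lemma~\ref{lem:dual} this is finite exactly when
$\lambda\in[\lambda_m,\lambda_M]$, and then Theorem~\ref{thm:gen} gives the
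formula. Otherwise $J(\lambda)$ is a forward invariant subset of $Z$. It is
empty, because $Z$ is finite and contains no periodic point.

Finally let $\lambda\le0$ and $x\in J(\lambda)$. The block $B_n(x)$ contains a
fixed point of $f^n$. By Lemmas~\ref{lem:block} a) and \ref{lem:exp} b) its
exponent is at most $\lambda+o(1)$. Hence $\lambda=\lambda_m=0$.
\end{proof}

\begin{rem}
Condition d) cannot simply be dropped. For $f(x)=4x(1-x)$ the set $J(\lambda)$
is empty when $\log2<\lambda<\log4=\lambda_M$. Here $Z$ would contain the fixed
point $0$, and the next lemma would fail for the measure on that point.
\end{rem}

Since $Z$ is finite, Theorem~\ref{thm:gen} follows from the two bounds
\[
\dim_HG(\alpha)\ge F(\alpha),\qquad
\dim_P(E(\alpha)\setminus Z)\le F(\alpha).
\]
For the first we need a supply of blocks. The entropy and the exponent in the
following lemma are allowed to vanish.

\begin{lema}\label{lem:family}
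Let $\mu$ be ergodic with $v(\mu)=(h,\chi,a)$, and let $\eps>0$. For every large
$n$ there is a finite family of at least $e^{n(h-\eps)}$ disjoint $n$-blocks $B$
with
\begin{equation}\label{eq:family}
\big|\log|B|+n\chi\big|\le\eps n,\qquad
\max_B|S_n\phi+na|\le\eps n,\qquad
\dist(B,Z)\ge e^{-\eps n}.
\end{equation}
\end{lema}

\begin{proof}
By Poincar\'e recurrence, $\mu(Z)=0$. So by Birkhoff's theorem and
Lemmas~\ref{lem:block} b) and \ref{lem:exp} b), for almost every $x$ the block
$B_n(x)$ satisfies \eqref{eq:family} for all large $n$. By \eqref{eq:small} and
\eqref{eq:BK} it also satisfies $\mu(B_n(x))\le\frac14e^{-n(h-\eps)}$ for all
large $n$. Thus for each large $n$ these four inequalities hold for all $x$ in a
compact set of measure at least $1/2$. Take a minimal finite cover of this set
by such blocks, numbered from left to right. By minimality the odd ones are
disjoint, and so are the even ones. One of these two families has total measure
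at least $1/4$, and so has at least $e^{n(h-\eps)}$ members.
\end{proof}

We now join these families by a Moran construction of the usual kind; compare
\cite{BS,GPR,A}.

\begin{proof}[Proof of the lower bound]
We may assume that $F(\alpha)>-\infty$. By Lemma~\ref{lem:dual} there is
$v=(h,\chi,a)\in\cC$ with $a=\alpha\chi$, $\chi>0$ and $h/\chi=F(\alpha)$.

For each $j\ge1$ choose a finite list of ergodic measures, repetitions allowed,
whose vectors have average within $1/j$ of $v$. Apply Lemma~\ref{lem:family} to
each of them, with $\eps=1/j$ and a common $n\ge j$. Call the resulting list of
families the $j$th \emph{round}, and call $n$ times its length its
\emph{duration}. Write down the rounds in order, repeating the $j$th until its
copies last at least $j$ times as long as one copy of the next. We obtain a
sequence $\cB_1,\cB_2,\dots$, in which $\cB_i$ is a family of $n_i$-blocks
associated with a vector $v_i$ and an error $\eps_i$, where $n_i\to\infty$ and
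$\eps_i\to0$. Put $s_0=0$ and $s_k=m(n_1)+\dots+m(n_k)$. The duration of a round
is negligible compared with the time preceding it, and $m(n)/n\to1$. Hence
\begin{equation}\label{eq:avg}
s_{k+1}/s_k\to1,\qquad\sum_{i\le k}n_iv_i=s_kv+o(s_k).
\end{equation}

To each choice of $B_i\in\cB_i$, $1\le i\le k+1$, associate the
\emph{$k$-cylinder}
\[
\{x:f^{s_{i-1}}(x)\in W(B_i,B_{i+1})\text{ for }1\le i\le k\}.
\]
It is an interval which $f^{s_k}$ maps diffeomorphically onto $B_{k+1}$.
Different choices give disjoint cylinders, and extending a choice gives a
subinterval. Sum the estimates \eqref{eq:connect} and \eqref{eq:family} along
the orbit and use \eqref{eq:avg}. The errors add up to
$\sum_{i\le k+1}o(n_i)=o(s_k)$, so uniformly on all $k$-cylinders,
\begin{equation}\label{eq:cyl}
\log|Df^{s_k}|=\chi s_k+o(s_k),\qquad S_{s_k}\phi=-as_k+o(s_k).
\end{equation}
Since $\log|B_{k+1}|=O(n_{k+1})=o(s_k)$, every $k$-cylinder has length
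$e^{-\chi s_k+o(s_k)}$. By \eqref{eq:avg} there are at least $e^{hs_k-o(s_k)}$
of them.

Let $\Lambda$ be the set of points which lie in a $k$-cylinder for every $k$.
With $C=\log\max|Df|>0$, for $s_k\le n\le s_{k+1}$ we have
\[
\log|Df^{s_{k+1}}|-C(s_{k+1}-s_k)\le\log|Df^n|
\le\log|Df^{s_k}|+C(s_{k+1}-s_k),
\]
and $S_{s_{k+1}}\phi\le S_n\phi\le S_{s_k}\phi$. So \eqref{eq:cyl} and
$s_{k+1}/s_k\to1$ give $\Lambda\subset G(\alpha)$.

Let $\nu$ be the probability on $\Lambda$ which, for each $k$, gives equal mass
to all $k$-cylinders. If $e^{-\chi s_{k+1}}<r\le e^{-\chi s_k}$, then a ball of
radius $r$ meets at most $e^{o(s_k)}$ of the $k$-cylinders. Its mass is
therefore at most $e^{-hs_k+o(s_k)}=r^{h/\chi-o(1)}$. The mass distribution
principle gives $\dim_H\Lambda\ge h/\chi=F(\alpha)$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix $(t,q)$ with $P(t,q)\le0$, and fix $\eps>0$. The set $E(\alpha)\setminus Z$
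is covered by the sets $E_j$, $j\ge1$, of points $x$ such that $\dist(x,Z)>2/j$
and
\begin{equation}\label{eq:Ej}
\big|S_{\tau(B(x,r))}\phi(x)-\alpha\log r\big|\le\eps|\log r|
\quad\text{for all }r<1/j .
\end{equation}
It is enough to show that $\overline{\dim}_BE_j\le t+q\alpha+|q|\eps$ whenever
$E_j\ne\emptyset$.

Let $r=e^{-R}$ with $R$ large, and take $N(E_j,r)$ disjoint balls of radius $r$
with centres in $E_j$. They are at distance at least $1/j$ from $Z$. Their
covering times tend to infinity with $R$, and are $O(R)$ by \eqref{eq:Ej} since
$\max\phi<0$. So there is a subfamily $\cB$ with a common covering time
$n=O(R)$ and with $\log\#\cB\ge\log N(E_j,r)-o(R)$.

Put $m=m(n)$, and let $\Lambda$ be the compact set of points whose $f^m$-orbit
stays in $\bigcup_{B,B'\in\cB}W(B,B')$. By \eqref{eq:connect}, \eqref{eq:Ej} and
Lemma~\ref{lem:block} b), on $\Lambda$ we have
\[
\log|Df^m|=R+o(R),\qquad|S_m\phi+\alpha R|\le\eps R+o(R).
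\]
Recording which balls an orbit visits is a continuous semiconjugacy from
$f^m|_\Lambda$ onto the full shift on $\cB$. By the variational principle,
$\Lambda$ carries an $f^m$-invariant probability $\nu$ with entropy
$h_{f^m}(\nu)\ge\log\#\cB-1$. The measure $\mu=\frac1m\sum_{i<m}f^i_*\nu$
belongs to $\M$ and has $mh(\mu)=h_{f^m}(\nu)$. Testing the pressure on $\mu$,
we get
\begin{align*}
0\ge mP(t,q)&\ge h_{f^m}(\nu)-t\int\log|Df^m|\,d\nu+q\int S_m\phi\,d\nu\\
&\ge\log N(E_j,r)-(t+q\alpha+|q|\eps)R-o(R).
\end{align*}
Divide by $R$ and let $R\to\infty$.
\end{proof}

\section{The pointwise dimension spectrum}\label{sec:dim}

Now let $\phi$ be H\"older with $\phi<P(\phi)=0$. We quote the construction of
$\mu_\phi$ by Li and Rivera-Letelier \cite[Theorems~A and~B, and
Section~4]{LR}, which builds on Keller \cite{K}.

\begin{teo}[\cite{K,LR}]\label{thm:LR}
Let $f$ be an exact multimodal map with H\"older derivative and finitely many
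critical points, and let $\phi$ be H\"older with $\max\phi<P(\phi)=0$.
\begin{enumerate}[a)]
\item There is a non-atomic probability $\nu$ of full support such that
$\nu(f(X))=\int_Xe^{-\phi}\,d\nu$ for every Borel set $X$ on which $f$ is
injective.
\item There is a unique $\mu_\phi\in\M$ with
$h(\mu_\phi)+\int\phi\,d\mu_\phi=0$. It has a density $\rho$ with respect to
$\nu$, and $\rho(x)=\sum_{f(y)=x}e^{\phi(y)}\rho(y)$ for $\nu$-almost every $x$.
\item The density lies in Keller's space:
$\int\osc(\rho,\eps,x)\,d\nu(x)=O(\eps^\beta)$ as $\eps\to0$, for some
$\beta>0$. Here $\osc(\rho,\eps,x)$ is the essential oscillation of $\rho$ on
the interval of those $y$ for which the segment between $x$ and $y$ has
$\nu$-measure less than $\eps$.
\end{enumerate}
\end{teo}

\begin{lema}\label{lem:KE}
For every $\alpha>0$ we have $K(\alpha)=E(\alpha)$.
\end{lema}

\begin{proof}
Fix $\eps$ so that the integral in c) is less than $1=\int\rho\,d\nu$. The
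oscillation is finite for a dense set of $x$, and finitely many of the
corresponding intervals cover $I$, so $\rho$ is essentially bounded. Also
$\rho(x)>\osc(\rho,\eps,x)$ on a set of positive measure, so $\rho\ge\delta>0$
almost everywhere on some interval $Y$. Iterating the equation in b) $\tau(Y)$
times gives $\rho\ge\delta e^{\tau(Y)\min\phi}$ almost everywhere. Thus
$\mu_\phi$ and $\nu$ agree up to a bounded factor.

For an $n$-block $B$, part a) and Lemma~\ref{lem:block} c) give
\[
1\le\int\#\big(B\cap f^{-n}(y)\big)\,d\nu(y)
=\int_Be^{-S_n\phi}\,d\nu\le e^{o(n)}.
\]
By Lemma~\ref{lem:block} b), and since $|S_n\phi|\ge n\min|\phi|$, it follows
that
\[
\log\mu_\phi(B)=S_n\phi(x)+o(n)=(1+o(1))S_n\phi(x)\quad\text{for all }x\in B.
\]
Now take $B=B(x,r)$ and $n=\tau(B)$, and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For each $q$ the function $t\mapsto P(t,q)$ is continuous and non-increasing. It
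tends to $+\infty$ as $t\to-\infty$, because Ruelle's inequality \cite{Rue}
gives $\lambda(\mu_\phi)\ge h(\mu_\phi)=-\int\phi\,d\mu_\phi>0$. Hence
$P(t,q)\le0$ if and only if $t\ge T_\phi(q)$, and so
$F(\alpha)=\inf_q(T_\phi(q)+q\alpha)$. The result follows from
Theorem~\ref{thm:gen} and Lemma~\ref{lem:KE}.
\end{proof}

\begin{rem}\label{rem:range}
The function $T_\phi$ is convex and non-increasing, since $P(t,q)$ is convex and
decreases with $q$. In \cite{IT2} the formula is stated for $\alpha$ in an
interval $(-DT_\phi(q_\phi^+),-D^+T_\phi(q_\phi^-))$, so $-\alpha$ lies strictly
between two slopes of $T_\phi$. Such an $\alpha$ is positive, and the convex
function $T_\phi(q)+q\alpha$ has slopes of both signs, so it is bounded below.
Theorem~\ref{thm:B} therefore gives the formula on all of that interval.
\end{rem}

\end{document}
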